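# Proximity search without the ambient dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Har-Peled, Kumar, Mount and Raichel showed that $2^{O(d)}k$ nearest-neighbor queries to a hidden set $P\subset\mathbb R^d$ produce points that cover $P$ as well as its optimal $k$-center clustering. We replace the ambient dimension $d$ by the doubling dimension of $P$. This costs a factor $\log k$, which we show is necessary up to $\log\log k$. We also give a trade-off between the covering radius and the number of queries.

For an $n$-point set, we show that $O(n\log n)$ queries recover the whole set in every dimension, and that $\Omega(n\log n/\log\log n)$ are necessary. The previous bound was $2^{O(d)}n$. On the Boolean cube we reduce the best known reconstruction bound from $(nd)^{O(\log d)}$ to $n^{O(1)}$.

## 1. Introduction

A nonempty compact set $P\subset\mathbb R^d$ is hidden, and we know a bound $\Delta>0$ on its diameter. A *query* is a point $q\in\mathbb R^d$. The answer is a point of $P$ nearest to $q$, with ties broken adversarially.

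Write $B(x,R)$ for a closed ball. A set $S$ *covers $P$ with radius $r$* if $P\subseteq\bigcup_{s\in S}B(s,r)$. Let $r_k$ be the least radius with which at most $k$ points of $P$ cover $P$.

Let $\lambda\ge2$ be the least integer such that every set $P\cap B(x,R)$ with $x\in P$ is covered by $\lambda$ balls of radius $R/2$ centered in $P$. The *doubling dimension* is $D=\log_2\lambda$. We always have $\lambda\le 5^d$ and $\lambda\le\max(2,|P|)$, and $D$ can be constant while $d$ is arbitrarily large.

### Previous results

**Clustering.** The main theorem of Har-Peled, Kumar, Mount and Raichel [1] gives a deterministic query sequence whose first $2^{O(d)}k$ answers cover $P$ with radius $r_k$, for every $k$. I know of no later improvement for general $k$.

**Euclidean reconstruction.** Taking $k=n$ recovers an $n$-point set with $2^{O(d)}n$ queries. Black and So [2] sharpened this to $2n\kappa_d$, where $\kappa_d=2^{\Theta(d)}$ is the kissing number. When points and queries lie on the unit sphere, they obtained $n\,2^{O(\min(n,d))}$, improving the $O(n^{\lfloor d/2\rfloor})$ bound of Prabhu and Woodruff [3].

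**The cube.** When points and queries lie in $\{0,1\}^d$, the bound in [3] is $\exp(O(\sqrt{d\log d\log n}))$. Black, Roy and Soriano [4] recently improved it to $(nd)^{O(\log d)}$. They also proved an $O(4^n\log n)$ upper bound and an $\Omega(n\log n)$ lower bound. They left open whether $\mathrm{poly}(n,d)$, or even $\mathrm{poly}(n)$, queries suffice.

### New results

Throughout, $0<\delta\le1/2$, and implicit constants are absolute.

**Theorem 1 (clustering).** There is a randomized algorithm, given only $\Delta$ and $\delta$, with the following property. For every integer $k\ge1$ and real $\alpha\ge1$, with probability at least $1-\delta$, its first
$$2^{O(E)}\,k\log(k/\delta),\qquad E=\min\Big\{D,\ \log_2(2k)+\frac{D}{\alpha^2}\Big\},$$
answers cover $P$ with radius $\alpha r_k$.

At $\alpha=1$ this gives the conclusion of [1] with $2^{O(D)}k\log(k/\delta)$ queries, whatever $d$ is. At $\alpha=1+\sqrt{D/\log_2(2k)}$ it uses only $k^{O(1)}\log(1/\delta)$ queries.

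**Theorem 2 (reconstruction).** If $|P|=n$, a randomized algorithm that does not know $n$ outputs $P$ and halts within $O(n\log(n/\delta))$ queries, with probability at least $1-\delta$. The same holds when points and queries are restricted to the unit sphere.

**Theorem 3 (lower bounds).** Consider randomized algorithms that, with probability at least $1/2$, output a finite subset of $P$ covering $P$ with radius $\alpha r_k$.

1. If $k\ge2$ and $d\ge36\alpha^2$, they need $\Omega(e^{d/(36\alpha^2)})$ queries. If also $k\ge Cd$ for a suitable constant $C$, they need $\Omega(k\,e^{d/(36\alpha^2)})$.
2. For $k=n$ and any $\alpha$, they need $\Omega(n\log n/\log\log n)$ queries, even on sets with at most $n$ points, $d=O(\log n)$ and $D=O(1)$.

So Theorem 2 in $\mathbb R^d$ and the factor $\log k$ in Theorem 1 are optimal up to a doubly logarithmic factor. The term $D/\alpha^2$ has the right order. With $\mathrm{poly}(k)$ queries, the best possible $\alpha$ has order $1+\sqrt{D/\log k}$.

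**Theorem 4 (the cube).** When points and queries are restricted to $\{0,1\}^d$, an $n$-point set can be recovered with probability at least $1-\delta$ using $O(\min\{n^{O(1)},\,n^2d^2\}\log(n/\delta))$ queries, without knowing $n$.

**The model.** Our algorithms in $\mathbb R^d$ query points at distance up to about $\Delta\sqrt d$ from $P$. The convex-hull algorithm of [1] also uses distant queries, but its clustering algorithm stays inside a given domain containing $P$. Dimension-free bounds are impossible under that restriction: two points in a ball require $2^{\Omega(d)}$ queries from inside the ball [2]. On the sphere and the cube, our model is exactly that of [2, 3, 4]. For fixed $d$, interleaving Theorem 1 with [1] retains their $O(k)$ bound.

**Sources of ideas.** Refining a net by random queries appears in [3] and in the zooming lemma of [4]. Our use of Gaussian width for doubling sets follows Indyk and Naor [5], and skipping idle scales is in the spirit of net-trees [6]. Random rays have been used to sample Delaunay edges and explore Voronoi diagrams [7, 8]. The new ingredient in Theorem 2 is that the resulting edge weights have minimum cut bounded below by an absolute constant, so Karger's cut-sampling argument applies. Our lower bounds build on the hidden-point constructions of [2].

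## 2. Standard tools

Let $g$ denote a standard Gaussian vector. The first two facts can be found in [9].

**(T1) Dudley's bound.** If $N(A,t)$ is the number of radius-$t$ balls needed to cover a bounded set $A$, then
$$\mathbb E\sup_{a\in A}\langle g,a\rangle=O\Big(\int_0^\infty\sqrt{\ln N(A,t)}\,dt\Big).$$

**(T2) Gaussian concentration.** If $f_1,\dots,f_k$ are $L$-Lipschitz, then $\mathbb E\max_i f_i(g)\le\max_i\mathbb Ef_i(g)+L\sqrt{2\ln k}$.

**(T3) Change of measure.** For probability measures $Q\ll Q_0$, Cauchy–Schwarz gives
$$Q_0(A)\ge Q(A)^2\Big/\int (dQ/dQ_0)^2\,dQ_0.$$
For Gaussians with covariance $\sigma^2I$ and means at distance $R$, the integral equals $e^{R^2/\sigma^2}$.

**(T4) Cut counting [10].** Suppose an undirected $n$-vertex graph has nonnegative edge weights and minimum cut $c>0$. For every integer $j\ge1$, at most $n^{2j}$ cuts have weight at most $jc$.

## 3. Clustering: proof of Theorem 1

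Fix $k$ and $\alpha$ for the analysis, and set $h=\alpha r_k$. If $r_k=0$, then $P$ is finite, and we instead take any $h>0$ smaller than all its interpoint distances. It suffices to cover $P$ with radius $h$. Put $r=h/16$.

### 3.1 One Gaussian query

For $x\in P$ define
$$\omega(x,R)=\mathbb E\sup_{y\in P\cap B(x,R)}\langle g,y-x\rangle .$$

**Lemma 5.** There is a positive integer $\gamma=O(\sqrt E)$ such that $\omega(x,R)\le\gamma R$ for all $x\in P$ and $R\ge r$.

*Proof.* The set $P\cap B(x,R)$ is covered by $\lambda^i$ balls of radius $2^{-i}R$, so (T1) gives $\omega(x,R)=O(R\sqrt D)$.

Next, partition this set into at most $k$ nonempty parts $A_i$ of diameter at most $2r_k$, and choose $z_i\in A_i$. The function $f_i(g)=\sup_{y\in A_i}\langle g,y-x\rangle$ is $R$-Lipschitz. Since $\mathbb E\langle g,z_i-x\rangle=0$, its mean is at most $\omega(z_i,2r_k)=O(r_k\sqrt D)$. By (T2) and $R\ge\alpha r_k/16$,
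$$\omega(x,R)/R=O\big(\sqrt D/\alpha+\sqrt{\ln k}\big).$$
Take the better of the two bounds, noting that $E\ge1$. ∎

Fix this $\gamma$, and put $\theta=\frac1{16}e^{-(256\gamma)^2}$. Then $1/\theta=2^{O(E)}$.

**Lemma 6.** Let $R\ge16r$, $p\in P$ and $x\in P\cap B(p,R)$. Let $q=p+\sigma g$, where $\sigma=R/(256\gamma)$.

(a) With probability at least $\theta$, every nearest neighbor $y$ of $q$ satisfies $|y-x|\le R/16$.

(b) If $|x-p|\ge4r$, then with probability at least $\theta$, every nearest neighbor $y$ of $q$ satisfies $|x-p|/4<|y-p|\le4R$.

*Proof.* For $z\in P$ and $s\ge r$, let
$$Z(z,s)=\sup_{y\in P,\ |y-z|>s}\frac{\max(0,\langle g,y-z\rangle)}{|y-z|^2},$$
with $\sup\emptyset=0$. Splitting into dyadic shells gives
$$\mathbb EZ(z,s)\le\sum_{i\ge0}\frac{\gamma2^{i+1}s}{4^is^2}=\frac{4\gamma}s.\tag{1}$$
By (T3), it suffices to show that each event has probability at least $1/4$ after the mean of $q$ is moved by at most $R$.

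(a) Take $q=x+\sigma g$. A nearest neighbor $y$ satisfies $|y-x|^2\le2\sigma\langle g,y-x\rangle$. If $|y-x|>R/16$, this forces $2\sigma Z(x,R/16)\ge1$. By (1) and Markov's inequality, that has probability at most $128\sigma\gamma/R=1/2$.

(b) Let $\rho=|x-p|$ and $e=(x-p)/\rho$, and take $q=p+Re+\sigma g$. Nearest neighbors maximize
$$f(y)=|q-p|^2-|q-y|^2=2R\langle e,y-p\rangle+2\sigma\langle g,y-p\rangle-|y-p|^2 .$$
Consider the three events
$$\langle g,e\rangle\ge0,\qquad 2\sigma\sup_{y\in P\cap B(p,\rho/4)}\langle g,y-p\rangle<\frac{R\rho}2,\qquad 2\sigma Z(p,4R)<\frac12 .$$
They fail with probabilities at most $1/2$, $1/256$ and $4/256$, by Lemma 5, (1) and Markov's inequality. So all three hold with probability at least $1/4$.

The first gives $f(x)\ge2R\rho-\rho^2\ge R\rho$. The second gives $f(y)<R\rho$ whenever $|y-p|\le\rho/4$. The third gives $f(y)\le0$ whenever $|y-p|>4R$. ∎

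Part (b) detects a cluster around $p$ even when its radius is far smaller than $R$. This is what will remove any dependence on $\Delta/h$.

### 3.2 The algorithm for a given $\gamma$

A *task* $(p,R)$ makes independent queries distributed as in Lemma 6. The $i$-th task executed makes
$$\big\lceil\theta^{-1}\ln(4i^2/(\theta\delta))\big\rceil$$
queries.

Let $R_j=2^{-j}\Delta$. The algorithm maintains the set $S$ of all answers. It first makes an arbitrary query, obtains $p_0$, and sets $N_0=\{p_0\}$. At level $j=0,1,2,\dots$ it does the following.

1. If $j\ge1$, extend $N_{j-1}$ to a maximal subset $N_j\subseteq S$ with pairwise distances greater than $R_j/2$.
2. Declare $p\in N_j$ *active* if $j=0$, or if some $y\in S$ satisfies $R_j/16<|y-p|\le8R_j$.
3. Execute the task $(p,R_j)$ for each active $p$.

Levels that change nothing are skipped. If no further task ever arises, the algorithm repeats its first query forever.

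Let $J\ge0$ be the first level with $R_J\le h$. Call a task $(p,R)$ at a level below $J$ *successful* if both of the following hold.

- **(A)** Its answers cover $P\cap B(p,R)$ with radius $R/4$.
- **(B)** If $\rho=\max\{|x-p|:x\in P\cap B(p,R)\}$ is at least $4r$, then one of its answers $y$ has $\rho/4<|y-p|\le4R$.

Take a maximal subset $X$ of $P\cap B(p,R)$ with pairwise distances greater than $R/8$. The events of Lemma 6(a) for $x\in X$ are disjoint, so $|X|\le1/\theta$. If each occurs at least once, (A) holds. Property (B) needs one further event, from Lemma 6(b).

Conditioned on the past, the $i$-th task therefore fails with probability at most $(2/\theta)\cdot\theta\delta/(4i^2)=\delta/(2i^2)$. So with probability at least $1-\delta$, all tasks below level $J$ succeed.

**Lemma 7.** If all these tasks succeed, then $N_j$ covers $P$ with radius $R_j$ for every $j\le J$.

*Proof.* This is clear for $j=0$. Assume it holds up to some $j<J$, and let $p\in N_j$.

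The point $p$ was active at the level $l$ at which it entered the net. Indeed, if $l\ge1$, its distance to $N_{l-1}$ lies in $(R_l/2,2R_l]$. Let $i\le j$ be the last level at which $p$ was active.

We claim that after level $j$, the set $S$ covers $P\cap B(p,R_j)$ with radius $R_j/4$. If $i=j$, this is (A).

If $i<j$, then $p$ alone suffices. Otherwise some $x\in P$ has $R_j/4<|x-p|\le R_j$. Since $R_j/4>4r$, property (B) of the task $(p,R_i)$ supplied an answer $y$ with
$$R_j/16<|y-p|\le4R_i=8R_{i+1}.$$
The intervals $(R_l/16,8R_l]$ for $i<l\le j$ cover this range. So $p$ was active at one of these levels, contradicting the choice of $i$.

Thus $S$ covers $P$ with radius $R_j/4$. By maximality, $N_{j+1}$ covers $S$ with radius $R_j/4$. Hence it covers $P$ with radius $R_{j+1}$. ∎

### 3.3 Counting queries

Let $M(s)$ be the largest size of a subset of $P$ with pairwise distances greater than $s$.

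**Lemma 8.** At most $1+20M(h/32)$ tasks are executed below level $J$.

*Proof.* Fix $j\ge1$. Write $R=R_j$, and let $A$ be the set of active points. Let $X$ attain $M(32R)$. Call $a\in A$ *near* if it lies within $R/32$ of a point $x(a)\in X$.

Adding all the non-near points of $A$ to $X$ gives a set with pairwise distances greater than $R/32$.

Distinct near points have distinct $x(a)$. Each near point has a witness $a'\in P$ with $R/16<|a'-a|\le8R$, so $R/32<|a'-x(a)|\le9R$. Adding these witnesses to $X$ therefore also gives a set with pairwise distances greater than $R/32$.

One of these two operations adds at least $|A|/2$ points. Hence
$$|A|\le2\big(M(R_{j+5})-M(R_{j-5})\big).$$
The sum over $1\le j<J$ telescopes to at most $20M(R_{J+4})\le20M(h/32)$. Level $0$ has one task. ∎

If $\alpha\ge64$ or $r_k=0$, then $M(h/32)\le k$. Otherwise $P$ is covered by $k\lambda^6$ balls of radius $r_k/64$, so $M(h/32)\le k\lambda^6$; in this case $E\ge D/64^2$. Either way there are $2^{O(E)}k$ tasks, and they make $2^{O(E)}k\log(k/\delta)$ queries in total.

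Finally, we remove the need to know $\gamma$. Run an independent copy of the algorithm for each $\gamma=1,2,\dots$. Give the $t$-th query to copy $\gamma$ when $2^{\gamma-1}$ is the largest power of two dividing $t$. This slows copy $\gamma$ by a factor of at most $2^\gamma$, which is $2^{O(E)}$ for the value in Lemma 5. This proves Theorem 1. ∎

## 4. Reconstruction: proof of Theorem 2

### 4.1 A weighted Delaunay graph

For distinct points $p,y$, the ray $p+tg$ reaches their bisector at time
$$t(p,y,g)=\frac{|y-p|^2}{2\langle g,y-p\rangle}.$$
We take this to be $\infty$ if the denominator is not positive. For a finite set $A\ni p$, the ray leaves the Voronoi cell of $p$ at time
$$\tau_A(p,g)=\min_{y\in A\setminus\{p\}}t(p,y,g),$$
where $\min\emptyset=\infty$. A finite minimum is almost surely attained by a unique $y$, because the vectors $(y-p)/|y-p|^2$ are distinct.

Write $\operatorname{exit}_A(p,g)=y$ if $\tau_A(p,g)<\Delta$ and $y$ is the unique minimizer. Equivalently, for some $t\in(0,\Delta)$, the points of $A$ nearest to $p+tg$ are exactly $p$ and $y$. Define
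$$w_A(p,y)=\Pr[\operatorname{exit}_A(p,g)=y].$$

**Lemma 9.** The weights $w_A$ are symmetric. Moreover, for every nonempty $U\subsetneq P$,
$$w(U):=\sum_{p\in U,\ y\in P\setminus U}w_P(p,y)\ge0.3 .$$

*Proof.* Reflection in the bisector of $p$ and $y$ swaps these points. Let $H$ be its linear part. If $p+tg$ lies on the bisector, then $p+tg=y+tHg$. Hence $\operatorname{exit}_A(p,g)=y$ if and only if $\operatorname{exit}_A(y,Hg)=p$. Since $Hg$ is also standard Gaussian, $w_A(p,y)=w_A(y,p)$.

Now choose any $x\in P\setminus U$, and put $A=U\cup\{x\}$. Suppose $p\in U$ and $\operatorname{exit}_A(p,g)=x$. Then $\tau_P(p,g)<\Delta$, and no point of $U$ attains this minimum. So almost surely $\operatorname{exit}_P(p,g)\in P\setminus U$. By symmetry,
$$w(U)\ge\sum_{p\in U}w_A(p,x)=\sum_{p\in U}w_A(x,p)=\Pr[\tau_A(x,g)<\Delta].$$
Fix any $p\in U$. Since $|p-x|\le\Delta$, the last event holds whenever $\langle g,p-x\rangle>|p-x|/2$. This has probability greater than $0.3$. ∎

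### 4.2 The algorithm

Maintain the set $S$ of answers, starting from one arbitrary query with answer $p_0$.

A *shot* from $p\in S$ draws a fresh $g$ and queries $p+tg$, where $t=\min(\Delta,\tau_S(p,g))$. If the answer is new, we add it to $S$, recompute $t$ with the same $g$, and query again. The shot ends at the first answer that is already known.

When a shot ends, $p$ is a nearest point of $P$ to the last query, so $\min(\Delta,\tau_S(p,g))\le\tau_P(p,g)$. Consequently, **if $\operatorname{exit}_P(p,g)$ exists, it now belongs to $S$.**

In round $\ell=1,2,\dots$, fire shots until every point of $S$, including those newly found, has fired exactly $\ell$ shots in total. Halt after
$$L(|S|)=\big\lceil4\ln(4|S|^2/\delta)\big\rceil$$
consecutive rounds without a new point.

For the analysis, draw the directions of all shots from all points of $P$ in advance, and first ignore the halting rule. Fix $U\subsetneq P$ containing $p_0$. If $S=U$ after round $\ell$, then none of the first $\ell$ directions at any point of $U$ has its exit outside $U$. This has probability
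$$\prod_{p\in U}\Big(1-\sum_{y\notin U}w_P(p,y)\Big)^\ell\le e^{-\ell w(U)}.$$

By Lemma 9 and (T4), for each $j\ge1$ at most $n^{2j+2}\le n^{4j}$ such sets have $0.3j\le w(U)<0.3(j+1)$. For $\ell_0=\lceil4\ln(4n^4/\delta)\rceil$ we obtain
$$\Pr[S\ne P\text{ after round }\ell_0]\le\sum_{j\ge1}\big(n^4e^{-0.3\ell_0}\big)^j\le\delta/3 .$$

Lemma 9 also shows that a round starting with $S\ne P$ finds nothing with conditional probability at most $e^{-0.3}$. So the probability of halting too early is at most $\sum_{s\ge1}\delta/(4s^2)<\delta/2$.

Outside these two events, the algorithm outputs $P$ after at most $n(\ell_0+L(n))$ shots. Each query either finds a new point or ends a shot. The total is therefore $O(n\log(n/\delta))$ queries, each requiring $O(nd)$ arithmetic operations.

If $P$ lies on the unit sphere, take $\Delta=2$. A query $q\ne0$ has the same nearest neighbors as $q/|q|$, and for $q=0$ any known point is a valid answer. So all queries can be made on the sphere. ∎

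## 5. Lower bounds: proof of Theorem 3

We use random instances, so we may assume the algorithm is deterministic. Ties are broken lexicographically. We use the standard bound $\Pr[\langle v,u\rangle\ge s]\le e^{-ms^2/2}$, for a unit vector $v$, a uniform $u\in\mathbb S^{m-1}$ and $s\ge0$.

### 5.1 One hidden point

Let $P=B(0,\eta)\cup\{u\}$, where $\eta=1/(3\alpha)$ and $u$ is a uniform unit vector. For $k\ge2$ we have $\alpha r_k\le1/3<1-\eta$, so the algorithm must output $u$.

A query $v$ can return $u$ only if $|v-u|\le|v|-\eta$. Squaring shows that this implies
$$\langle v,u\rangle\ge\eta|v|.\tag{2}$$
For fixed $v\neq0$, this has probability at most $e^{-d/(18\alpha^2)}$. Until $u$ is returned, the queries and the output do not depend on $u$. A union bound proves the first claim of part 1.

### 5.2 Many hidden points

Simply taking many copies is not enough, because one very distant query could test them all at once. We prevent this with guard points.

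Let $m\ge2$ and $\varepsilon=1/(4m^3)$. Let $F\subseteq B(0,\varepsilon)\subset\mathbb R^m$ be compact with $0\in F$, and let $\mu$ be an atomless distribution on $B(0,\varepsilon)\setminus F$. In $\mathbb R\times\mathbb R^m$, put
$$P_0=\bigcup_{j=0}^{K+m}\{j\}\times\big(F\cup\{\pm e_{1+(j\bmod m)}\}\big).$$
For each *site* $j\in\{1,\dots,K\}$ independently, with probability $1/2$, add a *hidden point* $(j,u_j)$ with $u_j\sim\mu$. This defines $P$.

Say that $v$ *hits* $u$ if $|v|\le m^3$ and $|v-u|\le\operatorname{dist}(v,F)$.

**Lemma 10.** If a hidden point $(j,u)$ is a nearest neighbor of $(a,v)$, then $|a-j|<1$ and $v$ hits $u$.

*Proof.* Put $b=a-j$. The squared distance from $(a,v)$ to $(j,u)$ is at least $b^2+|v|^2-2\varepsilon|v|$. Comparison with $(j\pm1,0)$ gives
$$2|b|\le1+2\varepsilon|v|.$$
For some $0\le i<m$, the set $P_0$ contains a guard $(j+i,e)$ with $|e|=1$ and $\langle v,e\rangle\ge|v|/\sqrt m$. Comparison with this guard gives
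$$2|v|/\sqrt m\le2\varepsilon|v|+2|b|i+i^2+1\le2\varepsilon m|v|+m^2 .$$
Since $2\varepsilon m\le1/\sqrt m$, we get $|v|\le m^{5/2}$, and hence $|b|\le3/4$. Comparison with $\{j\}\times F$ completes the proof. ∎

**Lemma 11.** Let $t\ge1$. Suppose that for any $t$ vectors, the probability that none of them hits $u\sim\mu$ is at least $\beta$. Then an algorithm making at most $Kt/16$ queries outputs all hidden points with probability at most $e^{-K/8}+e^{-\beta K/16}$.

*Proof.* Give the algorithm $P_0$ and a stronger oracle. On query $(a,v)$, this oracle *tests* the at most two sites $j$ with $|a-j|<1$. It reveals $u_j$ if that point is present and $v$ hits it, and otherwise says "no" for that site. By Lemma 10, the original answer can be computed from these replies.

A transcript imposes a separate condition on each site, so the sites remain independent given the transcript. An unrevealed point has an atomless conditional distribution, so it is output with probability zero.

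Call a site *open* if nothing was revealed there and it was tested at most $t$ times. Given the transcript, an open site contains a hidden point with probability at least $\beta/(1+\beta)\ge\beta/2$.

At most $K/8$ sites are tested more than $t$ times. By Hoeffding's inequality, at least $K/4$ sites are empty, except with probability $e^{-K/8}$. So with the same exception, at least $K/8$ sites are open. Given any transcript with this many open sites, the success probability is at most $(1-\beta/2)^{K/8}$. ∎

**Second claim of part 1.** Take $m=d-1$, $K=\lfloor k/4\rfloor-d$ and $F=B(0,\varepsilon/(3\alpha))$. Let $\mu$ be uniform on the sphere of radius $\varepsilon$.

Four centers per integer abscissa show that $\alpha r_k\le\varepsilon/3$. Each hidden point is at distance at least $2\varepsilon/3$ from the rest of $P$, so all of them must be output.

After rescaling, (2) shows that a fixed vector hits $u$ with probability at most $e^{-m/(18\alpha^2)}$. Apply Lemma 11 with $\beta=1/2$ and $t=\lfloor e^{m/(18\alpha^2)}/2\rfloor\ge1$. For $k\ge Cd$ with $C$ large, this gives the claimed bound.

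**Part 2.** Let $n$ be large. Take $m=\lfloor\ln n/(20\ln\ln n)\rfloor$, $K=\lfloor n/4\rfloor-m-1$ and $F=\{0\}$. Let $\mu$ be uniform on $B(0,\varepsilon)$. Then $|P|\le n$, so $r_n=0$ and every point must be output.

The set $P$ lies within distance $1$ of a line and has at most four points per integer abscissa. A ball of radius $R\le8$ therefore contains $O(1)$ points. For $R>8$, slabs of width $R/4$ split its points into $O(1)$ sets of diameter at most $R/2$. Thus $D=O(1)$.

Given $t=m-1$ vectors, choose a unit vector $z$ orthogonal to all of them. Let $\eta=\varepsilon^2/(64m^3)$ and $u\in B(\varepsilon z/2,\eta)$. Each given vector $v$ with $|v|\le m^3$ satisfies
$$2\langle v,u\rangle\le2m^3\eta=\varepsilon^2/32<|u|^2 .$$
So none of the vectors hits $u$, and we may take
$$\beta=(\eta/\varepsilon)^m=(256m^6)^{-m}\ge n^{-1/2}.$$
By Lemma 11, an algorithm making at most $K(m-1)/16=\Theta(n\log n/\log\log n)$ queries succeeds with probability $e^{-\Omega(\sqrt n)}$. ∎

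## 6. The cube: proof of Theorem 4

Write $d_H$ for Hamming distance. Let $S$ be the nonempty set of known points, let $s=|S|$, and let $x$ be any undiscovered point. Every query in
$$V=\{q:d_H(q,x)<d_H(q,S)\}$$
returns a new point, however ties are broken. We give two query distributions that depend only on $S$.

**First distribution.** Choose $p\in S$ uniformly. Choose $t\in\{1,\dots,d\}$ with probability proportional to $t^{-2}$, which is at least $1/(2t^2)$. Query a uniform point at distance $t$ from $p$.

Let $W=\{q\in V:d_H(q,S)\le d_H(q,x)+2\}$. A shortest path from $x$ to its antipode starts in $V$ and ends outside $V$. The vertex just before its first exit lies in $W$. Choosing the path uniformly at random gives
$$\sum_{q\in W}\binom d{d_H(q,x)}^{-1}\ge1 .$$

For $q\in W$, put $t=d_H(q,S)$. Then $d_H(q,x)\in\{t-1,t-2\}$, so $\binom d{d_H(q,x)}\big/\binom dt\ge t^2/(2d^2)$. Thus $q$ is queried with probability at least
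$$\frac1{2st^2}\binom dt^{-1}\ge\frac1{4sd^2}\binom d{d_H(q,x)}^{-1}.$$
Summing over $W$ gives $\Pr[q\in V]\ge1/(4sd^2)$.

**Second distribution.** Choose $(p,p')\in S^2$ uniformly. If $p=p'$, put $b=0$. Otherwise define $b>0$ by $(\cosh b)^{d_H(p,p')/2}=2s$. Obtain $q$ by flipping each bit of $p$ independently with probability $e^{-b}/(2\cosh b)$.

We condition on one particular pair, which has probability $s^{-2}$. Let $p$ be a point of $S$ nearest to $x$, and put $\rho=d_H(p,x)$. Call $y\in S$ *far* if $d_H(p,y)>\rho/4$. Let $p'$ be a far point nearest to $p$, or $p'=p$ if there is none. Define $b'>0$ by $(\cosh b')^{\rho/8}=2s$. Then $b'\ge b$.

Let $\xi_i=1$ if $q_i=x_i$, and $\xi_i=-1$ otherwise. Then
$$d_H(q,y)-d_H(q,x)=\sum_{i:\,x_i\ne y_i}\xi_i.\tag{3}$$
Say that a random sign has *bias* $a$ if it equals $\pm1$ with probabilities $e^{\pm a}/(2\cosh a)$. For such a sign, $\mathbb Ee^{-t\xi}=\cosh(a-t)/\cosh a$, which is nonincreasing in $a$ when $t\ge0$.

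Let $I$ be the set of $\rho$ coordinates on which $p$ and $x$ differ. Under the actual law $Q_0$, the bias of $\xi_i$ is $-b$ on $I$ and $b$ elsewhere. Let $Q$ be the product law with bias $b'$ on $I$ and $b$ elsewhere. Under $Q$, we bound the probability that (3) is nonpositive by $\prod_{i:\,x_i\ne y_i}\mathbb Ee^{-t\xi_i}$.

- If $y$ is far, then $d_H(p,p')\le d_H(p,y)\le\rho+d_H(x,y)\le2d_H(x,y)$. With $t=b$, each factor is at most $1/\cosh b$. So the product is at most $1/(2s)$.
- Otherwise, $y$ differs from $x$ in at least $3\rho/4$ coordinates of $I$ and at most $\rho/4$ other coordinates. With $t=b'$, the factors are $1/\cosh b'$ on $I$ and at most $\cosh b'$ elsewhere. So the product is at most $(\cosh b')^{-\rho/2}\le1/(2s)$.

Hence $Q(V)\ge1/2$. Each coordinate of $I$ contributes to the integral in (T3) a factor
$$\frac{\cosh b\,\cosh(2b'+b)}{\cosh^2b'}\le\frac{\cosh3b'}{\cosh b'}=4\cosh^2b'-3\le\cosh^8b'.$$
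The integral is therefore at most $(2s)^{64}$. Removing the conditioning gives $\Pr[q\in V]\ge(2s)^{-66}$.

**The algorithm.** After one arbitrary query, use an equal mixture of the two distributions. While $S\ne P$, each query finds a new point with probability at least
$$\pi_s=\tfrac12\max\{(4sd^2)^{-1},\,(2s)^{-66}\}.$$
Halt after $\lceil\pi_s^{-1}\ln(2s^2/\delta)\rceil$ consecutive queries without a new point. The probability of halting too early is at most $\sum_s\delta/(2s^2)<\delta$. The number of queries is $O(n\pi_n^{-1}\log(n/\delta))$. ∎

## 7. Remaining gaps

A factor $\log\log n$ separates Theorems 2 and 3. For large $\alpha$, the polynomial dependence on $k$ in Theorem 1 may not be optimal. On the cube, the stronger question from [4] of whether $n\operatorname{polylog}n$ queries suffice remains open.
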